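\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Symplectic automorphisms in odd characteristic]{The finite groups of symplectic automorphisms of K3 surfaces in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite group of symplectic automorphisms of a $K3$ surface in odd characteristic also acts symplectically on the supersingular $K3$ surface with Artin invariant 1, with exactly three exceptions. These are $\bbZ/15$, $\bbZ/3\times D_8$ and $\bbZ/3\times D_{10}$ in characteristic 3. This classifies the finite symplectic groups in characteristic 3, the last odd characteristic left open. We also show that a finite symplectic group which occurs for some Artin invariant occurs for all smaller ones.
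\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a $K3$ surface over an algebraically closed field of characteristic $p$. A group acts {\it symplectically} on $X$ if it acts faithfully and fixes the regular 2-forms. Over $\bbC$, the finite groups with such an action are the subgroups of $M_{23}$ having five or more orbits on 24 letters (Mukai \cite{M}). For $p>0$ there are more. Kond\=o \cite{K} proved that each of the six maximal subgroups of $M_{23}$ with three orbits acts on the supersingular $K3$ surface $X_p$ with Artin invariant 1, for a suitable $p\in\{5,7,11\}$. Ohashi and Sch\"utt \cite{OS} then found all finite groups acting symplectically on $X_p$, for every $p$.

For arbitrary $K3$ surfaces, the groups of order prime to $p$ are known by Dolgachev and Keum \cite{DK1} together with \cite{OS}, and there are no others if $p>11$. The groups of order divisible by $p$ were classified for $p=11$ in \cite{DK2}, \cite{OS}, for $p=7$ by Wang and Zheng \cite{WZ2}, and for $p=5$ by Nukui \cite{Nu}. For $p=3$, Wang and Zheng \cite{WZ1} gave a bound for the power of 3 in the order of the group, but the classification remained open.

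In this note we settle the case $p=3$, by an argument which works for all odd $p$. We prove that {\it a finite group acts symplectically on some $K3$ surface in odd characteristic $p$ if and only if it acts symplectically on $X_p$, or $p=3$ and it is one of the groups $15$, $3\times D_8$, $3\times D_{10}$} (Theorem \ref{Main}). The three exceptions occur only in height 2. It follows that there are five maximal groups in characteristic 3 (Corollary \ref{Cor}). At the end of \cite{K}, Kond\=o asked whether bigger groups go with smaller Artin invariants. We prove this in the following form: a finite symplectic group occurring for Artin invariant $\sigma\geq 2$ also occurs for $\sigma-1$ (Theorem \ref{Descent}). Characteristic 2 is not treated here.

The proof runs as follows. If $X$ is supersingular, we enlarge its N\'eron-Severi lattice and study the roots which appear. This idea is due to Wang and Zheng \cite{WZ1}, who pass at once to Artin invariant 1 and show that the part of the group lying in the Weyl group is a $p$-group. We enlarge the lattice by index $p$ only, and compare all ways of doing so. If the group meets one of the resulting Weyl groups trivially, we can correct its action by reflections. If it meets all of them non-trivially, the roots are so constrained that the group fixes a hyperbolic plane, and we can change the gluing instead. If $X$ has finite height, the group is an extension of a cyclic $p$-group by one of Mukai's groups, as in the work of Jang \cite{J1}, \cite{J2}, and we restrict the extensions by 2-adic arguments. For $p=3$ we use the crystalline Torelli theorem in the form proved by Bragg and Lieblich \cite{BL}.

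Groups are denoted as follows.
\medskip

$n$, $n^k$ : the cyclic group of order $n$ and its $k$-th power.
\smallskip

$D_{2n}$, $Q_8$ : the dihedral group of order $2n$, the quaternion group.
\smallskip

$\frS_n$, $\frA_n$ : the symmetric and alternating groups.
\smallskip

$\frS_{m,n}$, $\frA_{m,n}$ : the groups $\frS_m\times\frS_n$ and $\frS_{m,n}\cap\frA_{m+n}$.
\smallskip

$L_n(q)$, $U_n(q)$, $M_n$ : the simple linear, unitary and Mathieu groups.
\medskip

\noindent
An extension, a semi-direct product, a central product and a wreath product are written $A.B$, $A:B$, $A\circ B$ and $A\wr B$. From now on $p$ is an odd prime.

\section{Lattices}

\subsection{Preliminaries}
For an even lattice $L$ we write $L^*$ for its dual and $A_L=L^*/L$ for its discriminant group. The latter carries a quadratic form $q$ with values in $\bbQ/2\bbZ$ and a bilinear form with values in $\bbQ/\bbZ$. Even overlattices of $L$ correspond to isotropic subgroups of $A_L$ (Nikulin \cite{Ni}). For a prime $\ell$, let $l_\ell(L)$ be the minimal number of generators of the $\ell$-part of $A_L$. A unimodular $\bbZ_\ell$-lattice containing $L\otimes\bbZ_\ell$ primitively has rank at least ${\rm rank}(L)+l_\ell(L)$.

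The {\it norm} of $x$ is $\la x,x\ra$, and a {\it root} is a vector of norm 2. If $G$ acts on $L$, then $L^G$ is the invariant lattice and $L_G=(L^G)^\perp$ is the coinvariant lattice. The hyperbolic plane is $U$, and $L(n)$ is $L$ with its form multiplied by $n$. {\it We multiply all intersection forms by $-1$}, and take the root lattices $A_n$, $E_n$ to be positive definite.

\subsection{Supersingular $K3$ surfaces}\label{SS}
The N\'eron-Severi lattice of a supersingular $K3$ surface with Artin invariant $\sigma$ is the unique even lattice $S_\sigma$ of signature $(21,1)$ with discriminant group $\bbF_p^{2\sigma}$. Its discriminant form has Witt index $\sigma-1$ (\cite{RS}, \cite{O1}).

The symplectic automorphisms of such a surface correspond bijectively to the isometries of $S_\sigma$ which preserve the ample cone and act trivially on $A_{S_\sigma}$. This combines the Torelli theorem (\cite{O2} for $p\geq5$; \cite{BL}, Theorem 5.1.9, for $p\geq 3$) with a result of Nygaard \cite{Ny}; see \cite{OS}, Theorem 3.1, and \cite{WZ1}, \S 3.

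Call a finite subgroup $G\subset O(S_\sigma)$ {\it admissible} if it acts trivially on $A_{S_\sigma}$ and $(S_\sigma)_G$ is positive definite without roots. Such a group fixes a vector of negative norm which is orthogonal to no root, so a conjugate of it preserves the ample cone. Hence a finite group acts symplectically on one, or equivalently on every, supersingular $K3$ surface with Artin invariant $\sigma$ if and only if it is isomorphic to an admissible subgroup of $O(S_\sigma)$.

For $p\leq 11$, the finite groups acting symplectically on $X_p$ are the subgroups of the groups in Table 1 (\cite{OS}, Theorem 1.2). For $p=3$, each of them embeds in $U_4(3)$ or in $M_{23}$ (\cite{OS}, Theorem 1.5).

\begin{table}[h]
\[
\begin{array}{rl}
p & \text{Maximal groups on } X_p\\
\noalign{\smallskip}
3 & U_4(3),\quad 2^2.\frA_{4,4},\quad 2^4:\frS_{3,3}\\
5 & U_3(5),\quad \frA_8,\quad 2^4:(3\times\frA_5):2\\
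7 & L_3(4):2_2,\quad 2^4:\frA_7\\
11 & M_{22},\quad M_{11},\quad 2^4:\frS_{3,3}
\end{array}
\]
\caption{}
\end{table}

\subsection{Mukai groups}\label{Mukai}
By a {\it Mukai group} we mean a finite group $H$ acting symplectically on a complex $K3$ surface. Let $\Omega_H$ be its coinvariant lattice in the second cohomology. The rank $c(H)$ of $\Omega_H$ depends only on the abstract group. Table 2 lists the non-trivial Mukai groups with $c(H)\leq17$ (Xiao \cite{X}; Hashimoto \cite{H}, \S 10).

\begin{table}[h]
\[
\begin{array}{rl}
c(H) & H\\
\noalign{\smallskip}
8 & 2\\
12 & 3,\quad 2^2\\
14 & 4,\quad \frS_3,\quad 2^3\\
15 & D_8,\quad 2^4\\
16 & 5,\quad 6,\quad 2\times4,\quad 3^2,\quad D_{10},\quad \frA_4,\quad D_{12},\quad 2\times D_8,\quad \frA_{3,3}\\
17 & Q_8,\quad 2^2:4,\quad Q_8\circ4,\quad \frS_4,\quad 2^2\wr2,\quad Q_8\circ Q_8,\quad 2^4:3
\end{array}
\]
\caption{}
\end{table}

We need four facts. The first three are in \cite{H}, \S 10; see also \cite{HM}, Table 1, nos.\ 2, 3, 7, 15, 17, 18. The last is in \cite{OS}, Theorems 1.1 and 1.2 and the comment following them.

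\begin{itemize}
\item[(M1)] An involution has coinvariant lattice $E_8(2)$, and so has trace 6 on the second cohomology.
\item[(M2)] We have $l_2(\Omega_{2^2})=8$, and $l_3(\Omega_H)=5,4,5$ for $H=\frS_3,\,6,\,3^2$ respectively.
\item[(M3)] The isometries of $\Omega_{2\times4}$ which are trivial on its discriminant group form a group $2\times D_8$, acting symplectically on the same surface.
\item[(M4)] Every Mukai group acts symplectically on $X_p$.
\end{itemize}

\section{Lowering the Artin invariant}

The aim of this section is the following result.

\subsection{Theorem}\label{Descent}
{\it Let $p$ be odd and $\sigma\geq2$. If a finite group acts symplectically on a supersingular $K3$ surface with Artin invariant $\sigma$ in characteristic $p$, then it acts symplectically on those with Artin invariant $\sigma-1$.}
\medskip

We fix $S=S_\sigma$ and an admissible group $G\subset O(S)$, and put $V=S_G\otimes\bbQ$. This is a positive definite space of dimension at most 21. For $x\in A_S$, a {\it vector of class $x$} is an element of $S^*\cap V$ which maps to $x$. Admissibility gives three rules, which we use constantly:
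\begin{itemize}
\item $G$ permutes the vectors of each class;
\item the difference of two distinct vectors of one class has norm at least 4;
\item every finite $G$-stable subset of $V$ has sum zero.
\end{itemize}

The letters $a,b$ will denote non-zero isotropic elements of $A_S$. Let $M_a$ be the overlattice of $S$ with $M_a/S=\bbF_pa$. Then $M_a\cong S_{\sigma-1}$, and $G$ acts on $M_a$, trivially on its discriminant group. Let $R_a$ be the set of roots in $M_a\cap V$, let $W(R_a)$ be its Weyl group, and put
$$C_a=G\cap W(R_a).$$
This is a normal subgroup of $G$.

\subsection{Lemma}\label{Two}
{\it Suppose that $C_a=1$ for some $a$, or that $S^G$ contains $U$. Then $G$ is isomorphic to an admissible subgroup of $O(S_{\sigma-1})$.}

\begin{proof}
Choose a system of positive roots in $R_a$ and let $G'$ be its stabilizer in $W(R_a)G$. Then $W(R_a)G=W(R_a):G'$, so $G'\cong G/C_a$. The group $G'$ acts trivially on $A_{M_a}$. It fixes $V^\perp$ pointwise, and it fixes the sum of the positive roots. Hence $(M_a)_{G'}$ lies in $V$ and has no roots. This settles the first case.

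In the second case $S=U\oplus L$ with $G$ acting trivially on $U$. Since $\sigma\geq2$, the form $A_L=A_S$ has an orthogonal summand anti-isometric to $A_{U(p)}$. Gluing $U(p)$ to $L$ along this summand gives $S_{\sigma-1}$, with $L$ primitive. Let $G$ act trivially on $U(p)$. This action is trivial on the new discriminant group, and its coinvariant lattice is still $S_G$.
\end{proof}

Let $V_a\subset V$ be the span of $R_a$, and let $I_a\subset A_S$ be the image of $S^*\cap V_a$. Put
$$\Gamma_a=(M_a\cap V_a)/\bbZ R_a,\qquad K_a=S\cap V_a^\perp.$$
The {\it components} of a vector are its projections to the spans of the irreducible components of $R_a$.

\subsection{Lemma}\label{Roots}
{\it {\rm (1)} $R_a$ is of type $A_{p-1}^{m}$ for some $m=m_a\geq0$. Each irreducible component can be written as $\{\varepsilon_i-\varepsilon_j : i\neq j\in\bbF_p\}$, where $\varepsilon_i-\varepsilon_j$ has class $(i-j)a$.

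{\rm (2)} Let $s\in S^*$ satisfy $\la a,s\ra\equiv1/p$. Then each component of $s$ has norm at least $(p^2-1)/12p$. There are $p$ possible components of this norm, and they are incongruent modulo $A_{p-1}$.

{\rm (3)} The groups $C_a$ and $\Gamma_a$ can be identified with subspaces $C_a\subset\Gamma_a\subset\bbF_p^m$. If $p=3$, a non-zero element of $\Gamma_a$ has weight $6$ or $9$.

{\rm (4)} Put $k=\dim\Gamma_a$ and $L=S\cap V_a$. If $I_a=A_S$, then $A_{K_a}\cong S/(L\oplus K_a)$, and this group has order $p^{m+2-2k-2\sigma}$.}

\begin{proof}
(1) Let $\chi:M_a\to\bbF_p$ have kernel $S$ and value 1 on $a$. It vanishes on no element of $R_a$. Take $r\in R_a$. Distinct roots in the orbit $Gr$ have product $0$ or $-1$, and the orbit has sum zero. So each has product $-1$ with exactly two others, and $r$ lies in a cycle $r_1,\dots,r_n$. We have $r_1+\dots+r_n=0$, while $r_1+\dots+r_j$ is a root for $0<j<n$. Applying $\chi$ gives $n=p$. Thus $r$ lies in a subsystem $A_{p-1}$, which we can label so that $\chi(\varepsilon_i-\varepsilon_j)=i-j$.

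Suppose that a root $r'\in R_a$ is neither in this subsystem nor orthogonal to it. Then there is a non-empty proper subset $J\subset\bbF_p$ with $\la r',\varepsilon_i-\varepsilon_j\ra=1$ for $i\in J$, $j\notin J$. We can choose such $i,j$ with $i-j=\chi(r')$. Then $\chi$ vanishes on the root $r'-\varepsilon_i+\varepsilon_j$, a contradiction.

(2) Let $x=\sum x_i\varepsilon_i$ be a component of $s$. The numbers $px_i-px_j$ are integers congruent to $i-j$ modulo $p$. So the norm is smallest when the $px_i$ are consecutive integers, that is, when $x$ is a cyclic shift of
$$w=\frac1p\Bigl(-\frac{p-1}2,\dots,\frac{p-1}2\Bigr).$$
This vector has the stated norm. Let $\tau$ be the shift $\varepsilon_i\mapsto\varepsilon_{i+1}$. Then $\gamma=\tau w-w$ generates $A_{p-1}^*/A_{p-1}$. As $x\in w+A_{p-1}^*$ and $\tau$ acts trivially on this quotient,
\begin{equation}\label{shift}
\tau^jx-x\equiv j\gamma \pmod{A_{p-1}}.
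\end{equation}
In particular the shifts of $w$ are incongruent.

(3) An element of $W(R_a)$ preserving $\chi$ has the form $(\tau^{j_1},\dots,\tau^{j_m})$. If $g\in C_a$ and $s$ is as in (2), then $gs-s\in S\cap V_a$. By (\ref{shift}) its image in $\Gamma_a$ is $(j_1\gamma,\dots,j_m\gamma)$. For $p=3$, an element of $\Gamma_a$ of weight $n\leq10$ has a representative of norm $2n/3$. This is an even integer, and it is not 2 because all roots lie in $R_a$.

(4) The lattice $L$ has index $p$ in $M_a\cap V_a$, so $\det L=p^{m+2-2k}$. Put $L'=S^*\cap V_a$. By assumption $S^*=S+L'$ and $[L':L]=p^{2\sigma}$. Hence the projection of $S$ to $V_a^\perp$ equals that of $S^*$, which is $K_a^*$. The projection of $S$ to $V_a$ is $L'^*$. Therefore $A_{K_a}\cong S/(L\oplus K_a)\cong L'^*/L$, and the last group has order $\det L/p^{2\sigma}$.
\end{proof}

Let $\Delta_a$ be the set of roots of class $a$. It spans $V_a$ and consists of $m_a$ mutually orthogonal {\it cycles} $\{\varepsilon_{i+1}-\varepsilon_i\}_{i\in\bbF_p}$, each with sum zero. Suppose that $\la a,b\ra\neq0$ and $1\neq g\in C_a$. By (2), $g$ fixes no element of $\Delta_b$. A cycle of $\Delta_b$ preserved by $g$ is therefore a $g$-orbit with sum zero. Hence
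\begin{equation}\label{cycle}
\text{a cycle of $\Delta_b$ which is preserved by $g$ lies in $V_a$.}
\end{equation}
For $p=3$, the shortest components in (2) are the vectors $-r/3$ with $r$ in the corresponding cycle. They have norm $2/9$, and any other possible component has norm at least $8/9$.

The next lemma treats the hardest configuration.

\subsection{Lemma}\label{Six}
{\it Let $p=3$, and suppose that $m_a=6$ and $C_a\neq1$ for all $a$. Then $V_a=V_b$ whenever $\la a,b\ra\neq0$.}

\begin{proof}
By Lemma \ref{Roots} (3), $C_a$ is generated by an element $g_a$ of order 3 with coinvariant space $V_a$. The $g_a$ commute, since they generate normal subgroups of order 3.

Two non-orthogonal isotropic elements lie in a non-degenerate subspace $B\subset A_S$ of dimension 4 and Witt index 1. From now on all classes are taken in $B$, and a {\it point} is a pair $\pm x$ of non-zero classes. There are ten isotropic points, and no two of them are orthogonal. We assume that the ten spaces $V_a$ are not all equal, and derive a contradiction.
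\smallskip

{\it Step} 1: {\it Short classes.}

Call $d$ {\it short} if there is a vector of class $d$ and norm $4/3$. The product of two distinct such vectors is at most $-2/3$ and is congruent to $1/3$ modulo $\bbZ$, so it equals $-2/3$. As these vectors have sum zero, there are exactly three. They span a $G$-stable plane $P_d$. If $g_a$ fixes them, then $P_d\perp V_a$. Otherwise $g_a$ permutes them cyclically, so $P_d\subset V_a$ and $d\in I_a$. The second case holds whenever $\la a,d\ra\neq0$.

In the other direction,
\begin{equation}\label{short}
\text{if $x\in I_a$ and $\la a,x\ra=1/3$, then $x+ja$ is short for some $j$.}
\end{equation}
Indeed, a vector of class $x$ in $V_a$ is congruent modulo $\bbZ R_a$ to a vector
\begin{equation}\label{u}
u=-(r_1+\dots+r_6)/3,
\end{equation}
with one $r_i$ from each cycle of $\Delta_a$, and $u$ has norm $4/3$.
\smallskip

{\it Step} 2: {\it Let $b\neq\pm a$. If $b\in I_a$, then $V_a=V_b$ and the span of $a,b$ contains a short class. If $b\notin I_a$, then $g_a$ has two orbits of length $3$ on the cycles of $\Delta_b$.}

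Let $b\in I_a$, with $\la a,b\ra=1/3$, and take $u$ as in (\ref{u}) for $x=b$. Since $q(b+ja)=2j/3$, the class of $u$ is $b-a$. The six vectors $u+r_i$ are mutually orthogonal roots of class $b$ in $V_a$. Their $g_a$-orbits are therefore the six cycles of $\Delta_b$, and $V_b=V_a$. The second assertion follows from (\ref{cycle}).
\smallskip

{\it Step} 3: {\it Distinct short points are orthogonal.}

Otherwise we have short classes $d'\neq\pm d$ with $\la d,d'\ra=1/3$. Then $b=d-d'$ is isotropic, and $P_d$ is not orthogonal to $P_{d'}$. Any $a\neq\pm b$ is non-orthogonal to $b$, hence to $d$ or $d'$. By Step 1, $V_a$ contains one of the two planes, and then both. So $b\in I_a$ and $V_a=V_b$ for all $a$, against our assumption.
\smallskip

{\it Step} 4: {\it There is at most one short point.}

Let $d_1,d_2$ be orthogonal short classes. Their orthogonal complement in $B$ represents both non-zero values of $q$. So it contains a $z$ for which $a=d_1+d_2+z$ is isotropic. We have $\la a,d_i\ra=1/3$, hence $d_1,d_2\in I_a$. By (\ref{short}) there is a short class $d_3=-d_1-d_2+ja$. By Step 3, the classes $d_1,d_2,d_3\in I_a$ are mutually orthogonal.

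Choose $b$ with $V_b\neq V_a$. On $P_{d_i}$ the element $g_b$ acts as $g_a^{n_i}$ for some $n_i\in\bbF_3$. We claim that the $n_i$ are distinct. Suppose that $n_i=n_{i'}$ with $i\neq i'$. Then $g=g_bg_a^{-n_i}$ fixes vectors $u,u'$ of norm $4/3$ and classes $d_i,d_{i'}$. By Lemma \ref{Roots} (2), both have the form (\ref{u}). So $\la u,u'\ra$ is a sum of six terms, indexed by the cycles of $\Delta_a$ and each equal to $2/9$ or $-1/9$. The terms are constant on the two orbits of $g$ given by Step 2. Thus $\la u,u'\ra$ is $4/3$, $1/3$ or $-2/3$. But it is an integer, which proves the claim. Consequently two of the three planes $P_{d_i}$ lie in $V_b$.

Complete $d_1,d_2,d_3$ to an orthogonal basis of $B$. As $B$ has Witt index 1, its form is proportional to $x_1^2+x_2^2+x_3^2-x_4^2$. Since $b\notin I_a$, its coordinate $x_4$ is non-zero, and so exactly one of its other coordinates is non-zero. After renumbering and changing the sign of $b$, we have $d_1,d_2\in I_b$, $\la b,d_1\ra=1/3$ and $\la b,d_2\ra=0$. By (\ref{short}) some class $d_1+d_2+jb$ is short. It is not $\pm d_2$, because it is not orthogonal to $b$. Nor is it orthogonal to $d_2$. This contradicts Step 3.
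\smallskip

{\it Step} 5: {\it Counting characters.}

A non-isotropic point is orthogonal to four of the ten isotropic points, so it lies on three lines joining two isotropic points. By Steps 2 and 4, at least seven of the spaces $V_a$ are distinct. Let $g_0,\dots,g_6$ be the corresponding elements $g_a$. The non-trivial characters of $\la g_0,\dots,g_6\ra$ on $V\otimes\bbC$, counted with multiplicity, form at most ten conjugate pairs. Take one from each pair, and add trivial characters to get $\psi_1,\dots,\psi_{10}$. With $\omega=e^{2\pi\sqrt{-1}/3}$, define $v_i\in\{0,\pm1\}^{10}\subset\bbR^{10}$ by $\psi_t(g_i)=\omega^{v_i(t)}$. Then $v_i$ has norm 6, and its set $Z_i$ of zero positions has four elements.

The $\omega$-eigenspace of $g_i$ is a sum of six lines, one for each cycle. For $j\neq i$, the element $g_j$ has two orbits of length 3 on these lines, and has eigenvalues $1,\omega,\omega^2$ on the span of each orbit. Therefore
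$$v_i\cdot v_j=0,\qquad |Z_i\cap Z_j|=2.$$
The two orbits do not depend on $j$, since the $g_j$ generate a 3-group. So we may assume that $v_0=(1,1,1,1,1,1,0,0,0,0)$, and that each of $v_1,\dots,v_6$ has a permutation of $(0,1,-1)$ in positions $1,2,3$ and in positions $4,5,6$.

Let $y=(2,-1,-1,0,\dots,0)$. For $j\geq1$ we have $y\cdot v_j=\pm3$ unless $1\in Z_j$. Bessel's inequality gives $\sum(y\cdot v_j)^2\leq36$. Hence position 1 lies in at least two of $Z_1,\dots,Z_6$. The same holds for each of the first six positions, so each lies in exactly two. It follows that every $Z_j$ with $j\geq 1$ is disjoint within $\{1,\dots,6\}$ from at least three of the other five. These three contain the same pair of positions in $\{7,\dots,10\}$ as $Z_j$. Thus every pair which occurs does so at least four times, and all six pairs coincide. The two sets $Z_j$ containing 1 now have three elements in common, a contradiction.
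\end{proof}

\subsection{Lemma}\label{Key}
{\it Suppose that $C_a\neq1$ for all $a$. Then $p=3$, and for some $a$ the lattice $K_a$ is isomorphic to $U\oplus A_2$, $U\oplus E_8$ or $U\oplus E_6\oplus A_2$.}

\begin{proof}
Every $\Gamma_a$ is non-zero and isotropic. So $m_a\geq2$, and $m_a\geq6$ if $p=3$. For given $a$, let $b$ run over the isotropic classes with $\la a,b\ra=1/p$. They form a non-degenerate paraboloid in an affine hyperplane, and so they span $A_S$. Hence $I_a=A_S$ as soon as $\Delta_b\subset V_a$ for all these $b$. Applying Lemma \ref{Roots} (2) to a root in $\Delta_b$, we get
\begin{equation}\label{bound}
m_a(p^2-1)/12p\leq2.
\end{equation}
Thus $m_a\leq9$ if $p=3$, and $m_a\leq5$ if $p\geq5$. Equality holds in (\ref{bound}) exactly for $(p,m_a)=(3,9)$ and $(5,5)$. We write $k=\dim\Gamma_a$.
\smallskip

{\it Case} 1: Equality holds for some $a$.

Every root in $\Delta_b$ lies in $V_a$ and has shortest components. So $I_a=A_S$, and the roots in $\Delta_b$ are incongruent modulo $\bbZ R_a$. Their differences lie in $S\cap V_a$, whence $pm_b\leq p^k$. (A count of this kind for $A_4^5$ appears in \cite{Nu}, Lemma 3.3.) On the other hand $2k+2\sigma\leq m_a+2$ by Lemma \ref{Roots} (4). For $p=5$ we get $k\geq2$, which is impossible. For $p=3$ we get $k=3$ and $\sigma=2$. Then $K_a$ has signature $(3,1)$ and discriminant group of order 3.
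\smallskip

{\it Case} 2: $p\geq5$ and $m_a\leq4$ for all $a$.

A non-trivial element of $C_a$ has order $p>m_b$, so it preserves every cycle of $\Delta_b$. By (\ref{cycle}), $I_a=A_S$. Lemma \ref{Roots} (4) forces $m_a=4$, $k=1$, $\sigma=2$, and so $p=5$. Then $K_a$ is even and unimodular of signature $(5,1)$, which is impossible.
\smallskip

{\it Case} 3: $p=3$ and $m_a\leq8$ for all $a$.

Suppose that $m_a$ is 7 or 8. Since $6\cdot2/9+8/9>2$, all components of the roots in $\Delta_b$ are shortest. So all products between $\Delta_a$ and $\Delta_b$ are $1/3$ or $-2/3$. Consequently each $r\in\Delta_a$ has shortest components with respect to $R_b$. A non-trivial $g\in C_b$ has weight 6, so $gr-r$ has norm $6\cdot3\cdot2/9=4$. Two roots in one cycle differ by a vector of norm 6. Hence $g$ preserves no cycle of $\Delta_a$, and 3 divides $m_a$, a contradiction.

Thus $m_a=6$ and $k=1$ for all $a$. By Lemma \ref{Six}, $I_a=A_S$. The lattice $K_a$ has signature $(9,1)$ and is the invariant lattice of $g_a$. So $S/(L\oplus K_a)$ is killed by 3, and Lemma \ref{Roots} (4) gives $A_{K_a}\cong\bbF_3^{6-2\sigma}$, with $\sigma=2$ or 3.
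\smallskip

An even hyperbolic 3-elementary lattice of rank at least 3 is determined by its rank and determinant (\cite{RS}; \cite{CS}, Chap.\ 15). This identifies $K_a$ in Cases 1 and 3.
\end{proof}

\begin{proof} (Theorem \ref{Descent})
By \ref{SS} and Lemma \ref{Two}, we may assume that $C_a\neq 1$ for all $a$, and it suffices to find $U$ in $S^G$. Let $K_a=U\oplus R$ be as in Lemma \ref{Key}. The group $G$ acts on $K_a$. It fixes a vector of negative norm in $S^G\subset K_a$ which is orthogonal to no root. So it permutes the simple roots of a Weyl chamber of $K_a$.

The diagram of these simple roots consists of the extended diagrams of the components of $R$ and one more vertex $o$, joined to the extending vertex of each. Indeed, these are the first roots produced by Vinberg's algorithm, and they satisfy his stopping criterion \cite{V}: all edges are simple, and every connected extended Dynkin subdiagram is a component of a parabolic subdiagram of rank ${\rm rank}(K_a)-2$. The parabolic subdiagrams in question are $\tilde A_2$ for $R=A_2$, $\tilde E_8$ for $R=E_8$, and $\tilde E_6+\tilde A_2$ and four copies of $\tilde E_8$ for $R=E_6\oplus A_2$.

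In each case every symmetry of the diagram fixes $o$. So it also fixes the primitive isotropic vector $f$ defined by the remaining vertices. The vectors $o$ and $f$ span a copy of $U$ in $S^G$.
\end{proof}

\section{Wild symplectic automorphisms}

We now come to the main result.

\subsection{Theorem}\label{Main}
{\it Let $p$ be odd. A finite group $G$ acts symplectically on some $K3$ surface in characteristic $p$ if and only if one of the following holds:

{\rm (a)} $G$ acts symplectically on the supersingular $K3$ surface $X_p$ with Artin invariant $1$;

{\rm (b)} $p=3$, and $G$ is isomorphic to $15$, $3\times D_8$ or $3\times D_{10}$.

\noindent
In characteristic $3$, the groups in {\rm (b)} act symplectically only on surfaces of height $2$.}
\medskip

We begin with the exceptions. The surfaces used below are characteristic 3 members of a family of equations studied by Kuwata \cite{Ku}.

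\subsection{Lemma}\label{Ex}
{\it The groups in {\rm (b)} act symplectically on $K3$ surfaces in characteristic $3$, but not on $X_3$.}

\begin{proof}
For $n=4,5$ consider the Weierstrass model
$$y^2=x^3-t^4x+t^{6+n}+t^{6-n}.$$
Its fibres over $t\neq0,\infty$ are smooth. Over $t=0$ the total space is smooth if $n=5$, and has one singular point, of type $A_2$, if $n=4$. The equation at $\infty$ is the same. Hence the minimal resolution is a $K3$ surface. With $\xi=x/t^2$ and $\eta=y/t^3$, the equation and the regular 2-form become
$$\eta^2=\xi^3-\xi+t^n+t^{-n},\qquad \frac{d\xi\wedge dt}{t\eta}.$$
Let $\zeta$ be a primitive $n$-th root of unity. The maps sending $(\xi,\eta,t)$ to
$$(\xi+1,\eta,t),\qquad(\xi,\eta,\zeta t),\qquad(\xi,-\eta,t^{-1})$$
preserve both, and they generate $3\times D_{2n}$. For $n=5$ this group contains $15$.

No group in the first row of Table 1 has an element of order 15. The centralizer of an element of order 3 has order 180 in $M_{23}$, and order 5832, 972 or 81 in $U_4(3)$, where 5832 occurs for a single class \cite{C}. Only $5832=2^3\cdot3^6$ is divisible by 8. The block diagonal subgroup $SU_2(3)\times SU_2(3)$ of $SU_4(3)$ has image $SL_2(3)\circ SL_2(3)$ in $U_4(3)$, and this contains $3\times Q_8$. So the centralizer of order 5832 has Sylow 2-subgroup $Q_8$. Thus $3\times D_8$ embeds neither in $M_{23}$ nor in $U_4(3)$, and we conclude by \ref{SS}.
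\end{proof}

Now let $G$ act symplectically on a $K3$ surface $X$ of finite height $h$, so that $1\leq h\leq10$. Spread out $(X,G)$ over a finitely generated ring and specialize to a general closed point. This keeps the height and the symplectic action, so we may assume that the ground field is $\overline{\bbF}_p$. Let $N$ be the N\'eron-Severi lattice. Its rank is even by the Tate conjecture \cite{MP}.

We use the following facts from \cite{AM} and \cite{I}, II.5, II.7.2. Rational crystalline cohomology in degree 2 is the sum of parts $H_{<1}$, $H_1$, $H_{>1}$ according to slope, of dimensions $h$, $22-2h$, $h$. The first is the rational Dieudonn\'e module of the formal Brauer group, and the last is its dual. The lattice $N\otimes\bbZ_p$ is primitive in $H^2_{\rm fl}(X,\bbZ_p(1))\subset H_1$, which is unimodular of rank $22-2h$. For $\ell\neq p$, the lattice $N\otimes\bbZ_\ell$ is primitive in the unimodular lattice $\Lambda_\ell=H^2(X,\bbZ_\ell(1))$.

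Let $G_0$ be the kernel of the action of $G$ on the formal Brauer group. The next lemma is essentially known (compare \cite{J1}, \cite{J2}), and we include a proof.

\subsection{Lemma}\label{Height}
{\it {\rm (1)} $G/G_0$ is cyclic of order $p^e$. If $e>0$, then $p^{e-1}(p-1)$ divides $h$.

{\rm (2)} $G_0$ is a Mukai group, and $N_{G_0}\cong\Omega_{G_0}$ equivariantly.

{\rm (3)} For $H\subset G_0$ we have $c(H)\leq21-2h$ and $c(H)+l_p(\Omega_H)\leq22-2h$.

{\rm (4)} For $g\in G\setminus G_0$ and $\ell\neq p$, the coinvariant lattice of $g$ in $\Lambda_\ell^{G_0}$ has rank at least $2h$.}

\begin{proof}
(1) The automorphisms of the formal Brauer group are units of a central division algebra of degree $h$ over $\bbQ_p$. Those acting trivially on the tangent space $H^2(X,\mathcal O_X)$ form a pro-$p$-group. So $G/G_0$ is a $p$-group whose abelian subgroups are cyclic. As $p$ is odd, it is cyclic. The degree of the subfield which it generates divides $h$.

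(2) Choose a finite field over which $X$ and the action are defined. Consider the Frobenius on the $G_0$-coinvariant part of $\Lambda_\ell\otimes\bbQ$. By \cite{KM}, its characteristic polynomial is rational and independent of $\ell$, and can be computed in crystalline cohomology. There the coinvariant part lies in $H_1$. So the eigenvalues are units at all finite places and have absolute value 1 at all infinite places. Hence they are roots of unity, and by the Tate conjecture the coinvariant part is spanned by divisor classes.

Thus $G_0$ acts trivially on the orthogonal complement of $N$ in each of the unimodular lattices above, and therefore on $A_N$. It acts faithfully on $N$, because it acts faithfully on crystalline cohomology (\cite{O1}, Corollary 2.5). By \cite{LM}, Corollary 4.2, there is a complex $K3$ surface with N\'eron-Severi lattice $N$. Extend the action of $G_0$ by the identity on its transcendental lattice. Since $G_0$ preserves a Weyl chamber of $N$, the complex Torelli theorem gives (2).

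(3) The lattice $N_H\cong\Omega_H$ is orthogonal to an ample class, and $N_H\otimes\bbZ_p$ is primitive in a unimodular lattice of rank $22-2h$.

(4) The endomorphism $g-1$ is a non-zero element of the division algebra. So $g$ fixes no non-zero vector in $H_{<1}\oplus H_{>1}$, on which $G_0$ acts trivially. The characters of $G$ on crystalline and $\ell$-adic cohomology agree \cite{KM}.
\end{proof}

\subsection{Lemma}\label{Cent}
{\it Let $g\in G\setminus G_0$ have order $p$. If $p=5$, then $g$ centralizes no subgroup $2^2$ of $G_0$. If $p=3$, then $g$ centralizes no subgroup $2^3$ or $2\times4$ of $G_0$.}

\begin{proof}
Suppose that $g$ centralizes such a subgroup $H$. We first show that $g$ is trivial on $N_F$ for some subgroup $F\cong2^2$ of $H$.

Let $H$ be elementary abelian. By (M1), the eigenlattice in $N_H\cong\Omega_H$ of a non-trivial character has rank $16/|H|=p-1$. It is also an eigenlattice of $H$ in the unimodular $K3$ lattice, so its determinant is a power of 2. But a lattice of rank $p-1$ with an isometry of order $p$ has determinant $\Phi_p(1)\Phi_p(-1)=p$ modulo squares. So $g$ is trivial on every eigenlattice, and hence on $N_H$.

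Let $H=2\times4$. On $N_H$ the element $g$ normalizes the group $2\times D_8$ of (M3). This group has no automorphism of order 3, so $g$ centralizes it. Its centre $F\cong2^2$ lies in $H$ and in a subgroup $2^3$, to which the preceding argument applies.

Now $N_F\otimes\bbZ_2$ is primitive in $\Lambda_2^g$. This lattice is unimodular because $g$ has odd order, and its rank is at most $22-2h\leq18$ by Lemma \ref{Height}. By (M2) its rank is at least $12+8$, a contradiction.
\end{proof}

\subsection{Lemma}\label{Nine}
{\it If $e\geq2$, then $p=3$ and $G$ is cyclic of order $9$.}

\begin{proof}
Lemma \ref{Height} gives $p^e=9$, $h=6$ and $c(G_0)\leq9$. So we only have to exclude $G=\la\iota\ra\times\la g\ra$, with $\iota$ of order 2 and $g$ of order 9. In this case $N_\iota=E_8(2)$ and $N$ has rank 10. The lattice $N^\iota$ has rank 2 and contains a $G$-invariant ample class, so $g$ is trivial on it. Put $u=g^3$. Since $\Lambda_\ell^\iota$ has rank 14, Lemma \ref{Height} (4) shows that
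$$N^\iota\otimes\bbZ_\ell=(\Lambda_\ell^\iota)^u\qquad(\ell\neq3).$$
For $\ell\geq5$ this is unimodular. For $\ell=2$ it is an orthogonal summand of $\Lambda_2^\iota$. Hence the 2-part of $A_{N^\iota}$ is anti-isometric to the $u$-invariant part of $A_{E_8(2)}=E_8/2E_8$. It has at most two generators, so $u$ is non-trivial on $E_8$. Then $g$ has order 9 on $E_8$, and $E_8^u$ has rank 2. Being even and 3-elementary, $E_8^u$ is $A_2$.

Therefore the 2-part of $A_{N^\iota}$ is $\bbF_2^2$, with $q=1$ on all non-zero elements. This means that $N^\iota=M(2)$, where $M$ has Gram matrix $\left(\begin{smallmatrix}2\alpha&\beta\\ \beta&2\delta\end{smallmatrix}\right)$ with $\alpha,\beta,\delta$ odd. So $\det M\equiv3\pmod 8$. But $M$ is indefinite and unimodular away from 3, so $\det M=-3^j\equiv5$ or $7\pmod8$, a contradiction.
\end{proof}

\begin{proof} (Theorem \ref{Main})
The ``if'' part follows from Lemma \ref{Ex}. Conversely, let $G$ act symplectically on $X$. If $X$ is supersingular, then (a) holds by Theorem \ref{Descent}. Let $X$ have finite height. If $e=0$, then (a) holds by Lemma \ref{Height} and (M4).

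For the remaining cases, note that $U_4(3)$ contains the groups
\begin{equation}\label{sub}
9,\qquad \frA_4\times\frA_4=2^4:3^2,\qquad SL_2(3)\circ SL_2(3)=(Q_8\circ Q_8):3^2.
\end{equation}
For the first see \cite{C}. The second lies in the maximal subgroup $2^4:\frA_6$, and the third appeared in Lemma \ref{Ex}. So by Lemma \ref{Nine} we may assume that $e=1$. Then $h\geq2$ and $c(G_0)\leq17$, so $G_0$ is trivial or appears in Table 2.
\smallskip

{\it Case} 1: $p\geq5$.

Since $p-1$ divides $h$, we have $p=5,7,11$, and $c(G_0)\leq13,9,1$ respectively. So $G_0$ is one of $1,2,3,2^2$, and $G=p\times G_0$. Lemma \ref{Cent} excludes $5\times2^2$. Thus $G$ is a subgroup of $10\subset U_3(5)$ or $15\subset\frA_8$ if $p=5$, of $14\subset2^4:\frA_7$ if $p=7$, and of $11\subset M_{22}$ if $p=11$. By Table 1, (a) holds.
\smallskip

{\it Case} 2: $p=3$, and $3$ divides $|G_0|$.

By (M2) and Lemma \ref{Height} (3), $G_0$ contains none of $\frS_3$, $6$, $3^2$. So $G_0=Q:3$ with $Q=1$, $2^2$ or $2^4$, and $G=Q:P$ with $P$ of order 9. If $Q=1$, then $G$ is $9$ or $3^2$. Otherwise $P\cap G_0$ acts faithfully on $Q$. Since $GL_4(\bbF_2)$ has no element of order 9, we get $P=3^2$. For $Q=2^2$ this gives $G=3\times\frA_4$. For $Q=2^4$, the group $P$ acts faithfully by Lemma \ref{Cent}, so $G=\frA_4\times\frA_4$. By (\ref{sub}), (a) holds.
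\smallskip

{\it Case} 3: $p=3$, and $G_0$ is a 2-group.

Write $G=G_0:\la g\ra$. Suppose first that $g$ centralizes $G_0$. By Lemma \ref{Cent} and Table 2, $G_0$ is $D_8$, $2^2$ or a subgroup of $Q_8$. So either $G=3\times D_8$, or $G$ lies in one of the groups (\ref{sub}).

Suppose next that $g$ acts non-trivially. The 2-groups in Table 2 with an automorphism of order 3 are
$$2^4,\quad Q_8\circ Q_8,\quad 2^2,\quad 2^3,\quad Q_8,\quad Q_8\circ4,\quad 2^2\wr2.$$
For the first two, the group $3^2$ in (\ref{sub}) is a Sylow subgroup of ${\rm Aut}(G_0)$, so $G$ embeds in $U_4(3)$. The other five are generated by at most three elements, so ${\rm Aut}(G_0)$ has Sylow 3-subgroups of order 3. Hence $G$ is determined by $G_0$, and it is respectively
$$\frA_4,\quad 2\times\frA_4,\quad SL_2(3),\quad SL_2(3)\circ4,\quad (2^2\wr2):3.$$
The first four lie in the groups (\ref{sub}). For the last, consider the subgroup $2^4:\la(123)(45)(67)\ra$ of $2^4:\frA_7\subset M_{23}$. The element $(123)$ fixes six of the 24 letters, hence only one in the orbit of length 16, and so it makes $2^4$ a plane over $\bbF_4$. The element $(45)(67)$ exchanges the two vectors of a basis of this plane. The subgroup is therefore $(2^2\wr2):3$. Its orbits have lengths $1,2,2,3,16$, so it is a Mukai group, and (a) holds by (M4).
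\smallskip

{\it Case} 4: $p=3$, and $G_0$ is $5$ or $D_{10}$.

These groups have no automorphism of order 3, so $G$ is $15$ or $3\times D_{10}$.
\smallskip

By Table 2 there are no other cases. Finally, let a group in (b) act symplectically on $X$ in characteristic 3. By Lemma \ref{Ex} it does not satisfy (a). So $X$ has finite height, $e=1$, and $G_0$ is $5$, $D_8$ or $D_{10}$. Then $h$ is even and $15\leq c(G_0)\leq21-2h$. Hence $h=2$.
\end{proof}

\subsection{Corollary}\label{Cor}
{\it A finite group acts symplectically on some $K3$ surface in characteristic $3$ if and only if it is isomorphic to a subgroup of one of the five groups
$$U_4(3),\qquad 2^2.\frA_{4,4},\qquad 2^4:\frS_{3,3},\qquad 3\times D_{10},\qquad 3\times D_8.$$
It acts symplectically on a supersingular one if and only if it embeds in one of the first three.}

\begin{proof}
Combine Theorems \ref{Descent} and \ref{Main} with Table 1.
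\end{proof}

\subsection{Problem}
By Theorem \ref{Descent}, the Artin invariants for which a given finite group occurs form an interval starting at 1, if there are any. For $p=5$ and $p=7$ the possible Artin invariants of the groups of order divisible by $p$ are given in \cite{Nu} and \cite{WZ2}. Our argument does not give the end point of the interval. What is it for each subgroup of the three groups in the first row of Table 1?

\end{document}
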